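\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\title{Kruskal--Katona Theorems for Lattices and Syzygies,\\ and Noncommutative Face Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\maketitle
\begin{abstract}
We characterize the characteristic polynomials of Cohen--Macaulay
lattices: after division by $t-1$, their coefficients are, up to sign,
exactly the $f$-vectors of simplicial complexes. We prove that the
linear strand of the minimal free resolution of every homogeneous ideal
satisfies the Kruskal--Katona inequalities, and we characterize the
Betti sequences of lattice-linear monomial ideals.

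Nevo asked for an algebraic explanation of Wegner's Kruskal--Katona
theorem for meet semi-lattices with the diamond property. We show that
face rings and exterior algebraic shifting, with their usual properties,
do not extend to this class. We replace them by cyclic modules over a
free algebra that obey one weak commutation rule, and prove Macaulay and
Kruskal--Katona theorems for such modules.
\end{abstract}

\section{Introduction}\label{Introduction}
We begin with the two classical shadow theorems. Throughout, $K$ is a
field and all posets are finite. The $f$-vector of a simplicial complex
is $(1,a_1,a_2,\dots)$, where $a_k$ is the number of faces with $k$
vertices. Given $k\geq 0$ and $n>0$, write
$$n=\binom{n_{k+1}}{k+1}+\binom{n_k}{k}+\dots+\binom{n_i}{i},
\qquad n_{k+1}>n_k>\dots>n_i\geq i\geq 1,$$
and put
$$\partial_k(n)=\sum_j\binom{n_j}{j-1},\qquad
\partial^k(n)=\sum_j\binom{n_j-1}{j-1},\qquad
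\partial_k(0)=\partial^k(0)=0.$$
The \emph{shadow} $\partial\mathcal A$ of a family $\mathcal A$ of
$(k+1)$-sets consists of their $k$-subsets. The shadow of a family of
monomials of degree $k+1$ consists of their divisors of degree $k$.

\begin{thm}[Kruskal--Katona, Macaulay; see \cite{Bol,CL,M}]\label{KKM}
A family of $n$ sets of size $k+1$ has a shadow of size at least
$\partial_k(n)$. A family of $n$ monomials of degree $k+1$ has a shadow
of size at least $\partial^k(n)$. In both cases equality holds for an
initial segment of the colexicographic order, and the shadow of such a
segment is again an initial segment.
\end{thm}
Consequently, a finitely supported sequence $(1,a_1,a_2,\dots)$ of
nonnegative integers is an $f$-vector iff
\begin{equation}\label{KK}
\partial_k(a_{k+1})\leq a_k\quad\text{for all }k\geq 0.
\end{equation}
Likewise, the Hilbert functions of standard graded commutative algebras
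are characterized by
\begin{equation}\label{Mac}
\partial^k(a_{k+1})\leq a_k\quad\text{for all }k\geq 0.
\end{equation}

We write $\hat0$ for the minimum of a meet semi-lattice, and $x\prec y$
if $y$ covers $x$. A ranked meet semi-lattice has the \emph{diamond
property} if no interval of length two is a chain.

\begin{thm}[Wegner \cite{W}]\label{Wegner}
In a ranked meet semi-lattice with the diamond property, the numbers
$a_k$ of elements of rank $k$ satisfy (\ref{KK}).
\end{thm}
Nevo \cite{N} studied the inequalities (\ref{Mac}) under a weaker
condition, the parallelogram property. He also constructed exterior face
rings and algebraic shifting for \emph{geometric} meet semi-lattices,
and asked for algebraic objects that account for the inequalities in the
general case; see also \cite[Section 6.4]{Nth}.

Our first result weights each element by its M\"obius number, and needs
no diamond property. A ranked lattice $L$ is \emph{Cohen--Macaulay} over
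$K$ if the reduced homology of each open interval $(x,y)$ vanishes below
dimension $\rank y-\rank x-2$. If $L$ has rank $r$, its
\emph{characteristic polynomial} is
$$\chi_L(t)=\sum_{x\in L}\mu(\hat0,x)\,t^{r-\rank x}.$$

\begin{thm}\label{CM}
Let $r\geq 1$. A polynomial is the characteristic polynomial of a lattice
of rank $r$ that is Cohen--Macaulay over $K$ iff it equals
$$(t-1)\sum_{k=0}^{r-1}(-1)^k a_k\,t^{r-1-k},$$
where $(a_0,\dots,a_{r-1})$ is the $f$-vector of a simplicial complex.
(Trailing zeros are allowed.)
\end{thm}
For geometric lattices the ``only if'' part is classical: one takes the
reduced broken circuit complex, see \cite{Bj,Br}. The other close
precedent is the theorem of Bj\"orner and Kalai \cite{BK2} that an
acyclic regular cell complex with the intersection property has the
$f$-vector of an acyclic simplicial complex. Corollary \ref{exact} below
extends both results.

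The same method applies to syzygies. Let $S=K[x_1,\dots,x_n]$, and let
$\beta_{i,j}$ denote graded Betti numbers over $S$.

\begin{thm}\label{Strand}
Let $M\neq0$ be a finitely generated graded torsion-free $S$-module, for
example a homogeneous ideal, and let $d$ be the least degree in which $M$
is nonzero. Then the linear strand
$$\bigl(1,\ \beta_{0,d}(M),\ \beta_{1,d+1}(M),\ \beta_{2,d+2}(M),\dots\bigr)$$
is the $f$-vector of a simplicial complex.
\end{thm}
Denote this sequence by $(1,a_1,a_2,\dots)$. It was known that $a_p\neq0$
implies $a_k\geq\binom pk$. This is a case of a conjecture of Herzog,
proved by Reiner and Welker \cite{RW} for monomial ideals and by R\"omer
\cite{R} in general, after work of Green and of Eisenbud and Koh
\cite{EK}. Theorem \ref{Strand} contains that bound, and it bounds every
$a_{k+1}$ in terms of $a_k$ alone. For instance, $a_k\leq\binom mk$
implies $a_{k+1}\leq\binom m{k+1}$.

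The full Betti sequence of an ideal need not be an $f$-vector. Hibi,
Kimura and Murai \cite{HKM} observed that this fails for the edge ideal
of a hexagon, and asked for natural classes of monomial ideals for which
it holds. Following Clark \cite{Cl}, a monomial ideal $I$ is
\emph{lattice-linear} if the minimal free resolution of $S/I$ has a
multigraded basis with the following property: whenever $e'$ occurs in
the differential of $e$, the multidegree of $e$ covers that of $e'$ in the
lcm-lattice of $I$. The class contains all monomial ideals with a linear
resolution and all ideals resolved by their Scarf complex \cite{Cl}. These
two subclasses are treated separately in \cite{HKM}.

\begin{thm}\label{LatLin}
A sequence is the sequence of total Betti numbers of $S/I$, for some $n$
and some nonzero proper lattice-linear ideal $I$, iff it is the
$f$-vector of a cone.
\end{thm}
By Kalai \cite{Kac}, these are also the $f$-vectors of the acyclic
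simplicial complexes.

We return to Nevo's question. Let $T$ be the free associative
$K$-algebra on a finite set of \emph{letters} of degree one, and let $V$
be the span of the letters. Let $M$ be a graded right $T$-module
generated by an element $e\neq0$ of degree zero. The \emph{monomials} of
$M$ are the elements $ew$, where $w$ is a word.

\begin{de}\label{weak}
The module $M$ is \emph{weakly commutative} if
$$mvV\subseteq mVv\quad\text{for every monomial $m$ and every letter $v$.}$$
It is \emph{squarefree} if $ew=0$ for every word $w$ with a repeated
letter.
\end{de}
Quotients of polynomial algebras are weakly commutative, and quotients of
exterior algebras are weakly commutative and squarefree.

\begin{thm}\label{Module}
If $M$ is weakly commutative, then the numbers $a_k=\dim M_k$ satisfy
(\ref{Mac}). If $M$ is also squarefree, then they satisfy (\ref{KK}).
\end{thm}
Every ranked meet semi-lattice with the diamond property has a natural
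weakly commutative squarefree module with one basis element for each of
its elements, so Theorem \ref{Wegner} is a special case. We show that this
module cannot in general be replaced by a face ring, and that exterior
shifting does not extend to these posets (Theorem \ref{NoGo}). This
answers the Kruskal--Katona half of Nevo's question. For the other half we
obtain only the negative statement about rings: we do not construct
modules for all posets with the parallelogram property.

In Section \ref{Ineq} we prove Theorems \ref{Module} and \ref{Strand}. In
Section \ref{Homology} we prove Theorems \ref{CM} and \ref{LatLin}. Section
\ref{Rings} treats face rings and shifting. The shadow inequalities are all
proved by the link and deletion induction of \cite{W}, which we run on
vector spaces in place of families of faces.

\section{Macaulay and Kruskal--Katona inequalities}\label{Ineq}
The numerical input is the following lemma. Inequalities of this type are
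well known, see \cite{EW,Sp}. We include the short deduction from Theorem
\ref{KKM}.

\begin{lem}\label{split}
For $k\geq1$ and all integers $u_0,u_1\geq0$,
\begin{align}
\partial_k(u_0+u_1)&\leq\partial_{k-1}(u_1)+\max\{u_1,\ \partial_k(u_0)\},\label{splitKK}\\
\partial^k(u_0+u_1)&\leq\max\{u_1,\ \partial^{k-1}(u_1)+\partial^k(u_0)\}.\label{splitM}
\end{align}
\end{lem}
\begin{proof}
Let $\mathcal A$ be the initial segment of $u_0$ sets of size $k+1$, and
$\mathcal B$ the initial segment of $u_1$ sets of size $k$, both on the
positive integers. The shadow of
$\mathcal A\cup\{B\cup\{0\}:B\in\mathcal B\}$ has $\partial_{k-1}(u_1)$
members containing $0$. Its other members form
$\partial\mathcal A\cup\mathcal B$, a union of two initial segments. This
gives (\ref{splitKK}).

Next let $\mathcal A$ be the initial segment of $u_0$ monomials of degree
$k+1$ in $y_1,y_2,\dots$, and $\mathcal B$ the initial segment of $u_1$
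monomials of degree $k$ in $y_0,y_1,\dots$. The multiples of $y_0$ in
$\mathcal B$ are exactly the members of $y_0\,\partial\mathcal B$. The
remaining $u_1-\partial^{k-1}(u_1)$ members of $\mathcal B$ form an initial
segment in $y_1,y_2,\dots$. Hence the shadow of
$\mathcal A\cup y_0\mathcal B$ is $\partial\mathcal A\cup\mathcal B$, and its
size is
$$\partial^{k-1}(u_1)+\max\{u_1-\partial^{k-1}(u_1),\ \partial^k(u_0)\}.$$
This gives (\ref{splitM}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Module}]
First we note that
\begin{equation}\label{move}
mvV^k\subseteq mV^kv
\end{equation}
for every monomial $m$, letter $v$ and $k\geq0$. Indeed, for $k\geq1$ weak
commutativity gives $mvV^k\subseteq\sum_w mwvV^{k-1}$, where $w$ runs over
the letters. Now apply induction on $k$ to each monomial $mw$.

We prove the $k$-th inequality by induction on $k$, and for fixed $k$ by
induction on $\dim M_1$. The cases $k=0$ and $M_1=0$ are trivial. Otherwise
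choose a letter $v$ with $ev\neq0$, and put
$$N=evT,\qquad Q=M/N,\qquad u_1=\dim N_{k+1},\qquad u_0=\dim Q_{k+1}.$$
The monomials of $N$ are monomials of $M$. Thus $N$, with its degrees
lowered by one, is weakly commutative. So is $Q$, and $\dim Q_1<\dim M_1$.
The induction hypotheses give
$$\dim M_k=\dim N_k+\dim Q_k\geq\partial^{k-1}(u_1)+\partial^k(u_0).$$
By (\ref{move}) we have $N_{k+1}\subseteq M_kv$, so also $\dim M_k\geq u_1$.
Now (\ref{splitM}) yields $\dim M_k\geq\partial^k(u_0+u_1)$.

Suppose that $M$ is squarefree. Then $N$ and $Q$ are squarefree, so
$\dim N_k\geq\partial_{k-1}(u_1)$ and $\dim Q_k\geq\partial_k(u_0)$. Moreover
$N_kv=0$. Therefore $M_kv$ is a quotient of $Q_k$, and $\dim Q_k\geq u_1$.
Now (\ref{splitKK}) yields $\dim M_k\geq\partial_k(u_0+u_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Strand}]
Let $E=S_1$. We compute Tor with the Koszul complex
$\bigwedge E\otimes M$. Since $M_{d-1}=0$, for $k\geq1$ the number
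$a_k=\beta_{k-1,d+k-1}(M)$ is the dimension of
$$A_k=\ker\Bigl(\textstyle\bigwedge^{k-1}E\otimes M_d\longrightarrow
\bigwedge^{k-2}E\otimes M_{d+1}\Bigr).$$
For $p\in E^*$ let $\iota_p$ be contraction with $p$ on the first factor. It
anticommutes with the Koszul differential, so it maps $A_{k+1}$ to $A_k$.
Also $\iota_p^2=0$ and $\iota_p\iota_q=-\iota_q\iota_p$. For $k\geq1$ and a
subspace $U\subseteq A_{k+1}$ put
$$\partial U=\sum_{p\in E^*}\iota_pU\subseteq A_k.$$
We will show that
\begin{equation}\label{strandshadow}
\dim\partial U\geq\partial_k(\dim U).
\end{equation}
Taking $U=A_{k+1}$ then gives (\ref{KK}) for $k\geq1$, and the case $k=0$ is
trivial. We use induction on $k$, and for fixed $k$ on $\dim U$. Assume
$U\neq0$, and write $W=\partial U$.

Let $k=1$ and $w=\dim W$. Then $U$ lies in the kernel of the multiplication
map $E\otimes W\rightarrow M_{d+1}$. As $M$ is torsion-free, it embeds in a
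graded free module. Fix a monomial order on that module, and let
$m_1,\dots,m_w$ be the distinct leading monomials of elements of $W$. Each
$x_im_j$ is the leading monomial of an element of $EW$. Two distinct $m_j$
have at most one common multiple of degree $d+1$. Hence
$\dim EW\geq nw-\binom w2$, and so $\dim U\leq\binom w2$. This says that
$w\geq\partial_1(\dim U)$.

Let $k\geq2$. Choose $p$ with $\iota_pU\neq0$, and put
$$U_1=\iota_pU,\qquad U_0=U\cap\ker\iota_p,\qquad W_0=W\cap\ker\iota_p,
\qquad u_i=\dim U_i.$$
Anticommutativity gives $\partial U_1\subseteq\iota_pW$ and
$\partial U_0\subseteq W_0$. Since $\iota_p^2=0$, also $U_1\subseteq W_0$.
Applying the induction hypotheses to $U_1\subseteq A_k$ and to
$U_0\subsetneq U$, we get
$$\dim W=\dim\iota_pW+\dim W_0\geq
\partial_{k-1}(u_1)+\max\{u_1,\ \partial_k(u_0)\}.$$
Now (\ref{strandshadow}) follows from (\ref{splitKK}).
\end{proof}

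\noindent\textbf{Remarks}: (1) For an ideal generated by $m$ independent
linear forms, $a_k=\binom mk$, and (\ref{KK}) is an equality for all $k<m$.

(2) Some hypothesis on $M$ is needed. For $M=K$ we have $a_1=1$ and $a_2=n$.

\section{Homology of lattices}\label{Homology}
\subsection{Cycles on flags}\label{Cycles}
Let $P$ be a meet semi-lattice, not necessarily ranked. A \emph{$k$-flag} is
a chain $\hat0=x_0\prec x_1\prec\dots\prec x_k$. Let $C_k=C_k(P)$ be the space
of $K$-valued functions $f$ on the $k$-flags such that, for every $k$-flag
and every $0<i<k$,
\begin{equation}\label{cycle}
\sum_{y:\ x_{i-1}\prec y\prec x_{i+1}}
f(x_0,\dots,x_{i-1},y,x_{i+1},\dots,x_k)=0.
\end{equation}
These equations do not change the last element of a flag. Hence
$C_k=\bigoplus_{x\in P}C_k^x$, where $C_k^x$ consists of the functions
supported on flags that end at $x$. We write $f^x$ for the component of $f$ in
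$C_k^x$. Define $d:C_k\rightarrow C_{k-1}$ by
$$(df)(x_0,\dots,x_{k-1})=\sum_{y\succ x_{k-1}}f(x_0,\dots,x_{k-1},y),$$
and let $d=0$ on $C_0$. The case $i=k-1$ of (\ref{cycle}) gives $d^2=0$.

Suppose that $P$ is ranked and $x$ has rank $k\geq1$. Then $C_k^x$ is the space
of top-dimensional cycles of the order complex of $(\hat0,x)$, that is,
$$C_k^x=\widetilde H_{k-2}((\hat0,x);K).$$
For a Cohen--Macaulay lattice, $C$ is therefore the Whitney homology of $P$,
see \cite[Section 4.4]{Wa}.

For a subspace $U\subseteq C_k$, let $\langle U\rangle$ be the span of all the
components $f^x$, where $f\in U$ and $x\in P$.

\begin{prop}\label{main}
Let $k\geq0$, and let $U\subseteq C_{k+1}(P)$ be a subspace with $dU=0$. Then
$$\dim d\langle U\rangle\geq\partial_k(\dim U).$$
\end{prop}
\begin{proof}
We use induction on $k$, and for fixed $k$ on $\dim U$. Assume $U\neq0$. If
$k=0$, then every nonzero component $f^x$ has $df^x\neq0$, which suffices. Let
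$k\geq1$.

Choose an atom $v$ that lies on a flag in the support of some element of $U$.
The poset $P(v)=\{x:x\geq v\}$ is a meet semi-lattice. Restriction to the flags
with $x_1=v$ defines maps
$$\rho:C_j(P)\longrightarrow C_{j-1}(P(v)),\qquad j\geq1.$$
They commute with taking components, and $\rho d=d\rho$ on $C_j$ for $j\geq2$.
Put
$$U_1=\rho U,\quad U_0=U\cap\ker\rho,\quad
W=d\langle U\rangle,\quad W_0=W\cap\ker\rho,\quad u_i=\dim U_i.$$
Then $dU_1=0$, $\rho W=d\langle U_1\rangle$ and
$d\langle U_0\rangle\subseteq W_0$. As $u_1>0$, the induction hypotheses give
\begin{equation}\label{two}
\dim\rho W\geq\partial_{k-1}(u_1),\qquad \dim W_0\geq\partial_k(u_0).
\end{equation}

We claim that also $\dim W_0\geq u_1$. For $f\in U$ put
$f'=\sum_{x\geq v}f^x\in\langle U\rangle$. Since $\rho f'=\rho f$, we have
$\rho\,df'=d\rho f=\rho\,df=0$. So $f\mapsto df'$ is a linear map from $U$ to
$W_0$. It is enough to show that its kernel lies in $U_0$.

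Let $f\notin U_0$, so that $f'\neq0$. For a flag $(x_0,\dots,x_{k+1})$ in the
support of $f'$, let $i\geq1$ be the least index with $x_i\geq v$. Choose the
flag so that $i$ is as large as possible, and suppose that $i\leq k$. By
(\ref{cycle}), the support contains a second flag that differs from the first
only in having some $y\neq x_i$ in position $i$. Both $y$ and $x_i$ cover
$x_{i-1}$, so $y\wedge x_i=x_{i-1}\ngeq v$. Thus $y\ngeq v$, contrary to the
choice of $i$.

Therefore $x_k\ngeq v$. Two distinct covers of $x_k$ have meet $x_k$, so
$x_{k+1}$ is the only cover of $x_k$ that lies above $v$. It follows that
$$(df')(x_0,\dots,x_k)=f'(x_0,\dots,x_k,x_{k+1})\neq0,$$
and the claim is proved.

By the claim, (\ref{two}) and (\ref{splitKK}),
$$\dim W=\dim\rho W+\dim W_0\geq\partial_k(u_0+u_1).\qedhere$$
\end{proof}

\begin{cor}\label{exact}
Let $D$ be an exact subcomplex of $C(P)$ with $D_0\neq0$ and
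$\langle D_k\rangle=D_k$ for all $k$. Then there is an $f$-vector
$(a_0,a_1,\dots)$ such that $\dim D_k=a_k+a_{k-1}$ for all $k$, where
$a_{-1}=0$.
\end{cor}
\begin{proof}
Let $Z_k=D_k\cap\ker d$ and $a_k=\dim Z_k$. Then $a_0=1$, and exactness gives
$\dim D_k=a_k+a_{k-1}$. Since
$d\langle Z_{k+1}\rangle\subseteq dD_{k+1}=Z_k$, Proposition \ref{main} gives
(\ref{KK}).
\end{proof}

\noindent\textbf{Remark}: If $P$ is the face poset of a simplicial complex, then
$C(P)$ is isomorphic to its augmented chain complex. In that case Proposition
\ref{main} is the nonlinear relation between cycles and boundaries of Bj\"orner
and Kalai \cite{BK1}.

\subsection{Cohen--Macaulay lattices}\label{CMsec}
\begin{proof}[Proof of Theorem \ref{CM}, necessity]
Let $L$ be Cohen--Macaulay of rank $r\geq1$. By Hall's theorem, $\mu(\hat0,x)$
is the reduced Euler characteristic of $(\hat0,x)$ for $x\neq\hat0$. Hence
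$\mu(\hat0,x)=(-1)^k\dim C_k^x$ for $x$ of rank $k$, and
\begin{equation}\label{chi}
\chi_L(t)=\sum_{k=0}^r(-1)^k\dim C_k\cdot t^{r-k}.
\end{equation}

It is known that $C(L)$ is exact; we recall the reason. Send $f\in C_k$ to the
simplicial chain $\sum f(x_0,\dots,x_k)[x_1,\dots,x_k]$ in the order complex of
$L\setminus\{\hat0\}$. By (\ref{cycle}), the boundary of this chain is the image
of $(-1)^{k-1}df$. So, up to signs, $C(L)$ is a subcomplex of the augmented
chain complex of $L\setminus\{\hat0\}$.

Filter both complexes by the last element of a chain, along a linear extension
of $L$. For $x\neq\hat0$, the quotient of the larger complex that belongs to $x$
is a shifted copy of the augmented chain complex of $(\hat0,x)$. The
corresponding quotient of $C(L)$ is the space of its top cycles, and this is all
of its homology. For $x=\hat0$ both quotients are $K$. So the inclusion induces
an isomorphism in homology. As $L\setminus\{\hat0\}$ has a maximum, $C(L)$ is
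exact.

Corollary \ref{exact} now gives an $f$-vector with $\dim C_k=a_k+a_{k-1}$. Since
$C_{r+1}=0$, we have $a_k=0$ for $k\geq r$. Substituting in (\ref{chi}) gives the
required formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CM}, sufficiency]
For $r=1$ take the chain with two elements. Let $r\geq2$, and let $\Gamma$ be a
simplicial complex with $f$-vector $(a_0,\dots,a_{r-1})$. Choose a set $X$ with
$|X|\geq r$ that contains the vertices of $\Gamma$, and a new element $v$. Order
the family
$$\Gamma\ \cup\ \{Y\cup\{v\}:Y\subseteq X,\ |Y|\leq r-2\}$$
by inclusion, and adjoin a maximum $\hat1$. The family is closed under
intersections, so the result is a lattice $L$. Each cover inside the family adds
one element, and each maximal member has size $r-1$. Hence $L$ is ranked, of rank
$r$. Its intervals $[x,y]$ with $x<y$ are of four kinds.

(1) Let $y\neq\hat1$, and suppose that $v\in x$ or $y\setminus\{v\}\in\Gamma$.
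Then $[x,y]$ is Boolean.

(2) Let $y\neq\hat1$, $v\notin x$ and $y\setminus\{v\}\notin\Gamma$. Then
$v\in y$, and $z\mapsto z\cup\{v\}$ maps $(x,y)$ to itself. The relations
$z\leq z\cup\{v\}\geq x\cup\{v\}$ show that $(x,y)$ is contractible.

(3) Let $y=\hat1$ and $v\in x$. Then $(x,y)$ is the face poset of a skeleton of a
simplex.

(4) Let $y=\hat1$ and $x\in\Gamma$. If $|x|=r-1$, then $(x,y)$ is empty.
Otherwise remove from $(x,y)$ the faces of $\Gamma$ of size $r-1$. What remains is
contractible, as in (2). Each removed face $z$ is maximal in $(x,y)$, and $[x,z]$
is Boolean, so putting $z$ back attaches one cell of dimension $r-|x|-2$. Thus
$(x,y)$ is homotopy equivalent to a wedge of spheres of top dimension, one for
each such $z$.

So $L$ is Cohen--Macaulay over every field. By (1) and (2), for $y\neq\hat1$ the
number $|\mu(\hat0,y)|$ is $1$ if $y\setminus\{v\}\in\Gamma$, and is $0$
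otherwise. By (4), $|\mu(\hat0,\hat1)|=a_{r-1}$. Hence the coefficient of
$t^{r-k}$ in $\chi_L(t)$ is $(-1)^k(a_k+a_{k-1})$, where $a_{-1}=a_r=0$.
\end{proof}

\subsection{Lattice-linear ideals}\label{LLsec}
\begin{proof}[Proof of Theorem \ref{LatLin}]
Let $I$ be lattice-linear with lcm-lattice $L$. Let $F$ be the minimal free
resolution of $S/I$, with a basis as in the definition. Setting all variables
equal to $1$ turns $F$ into a complex $\bar F$ of vector spaces. It is exact,
because the point $(1,\dots,1)$ is not a zero of $I$.

Write $\bar F_k=\bigoplus_{x\in L}\bar F_k^x$, according to the multidegrees of
the basis elements, and let $\delta_{yx}:\bar F_k^x\rightarrow\bar F_{k-1}^y$ be
the components of the differential. By assumption $\delta_{yx}=0$ unless
$y\prec x$. For $g\in\bar F_k^x$, define a function on the $k$-flags that end at
$x$ by
$$\Phi(g)(x_0,\dots,x_k)=
\delta_{x_0x_1}\delta_{x_1x_2}\cdots\delta_{x_{k-1}x_k}(g)\in\bar F_0=K.$$
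The square of the differential is zero, so $\Phi(g)$ satisfies (\ref{cycle}).
Thus $\Phi:\bar F\rightarrow C(L)$ is a map of complexes that sends
$\bar F_k^x$ into $C_k^x$.

We show by induction on $k$ that $\Phi$ is injective. This is clear for $k=0$.
Let $k\geq1$, $g\in\bar F_k^x$ and $\Phi(g)=0$. Then $\Phi(\delta_{yx}g)=0$ for
all $y$, so $\delta_{yx}g=0$ for all $y$. The corresponding $K$-linear
combination of basis elements of $F_k$ is therefore a cycle, and hence a
boundary. By minimality it is zero.

Corollary \ref{exact}, applied to $D=\Phi(\bar F)$, gives
$\beta_k(S/I)=a_k+a_{k-1}$, where $a$ is the $f$-vector of a simplicial complex
$\Gamma$. This is the $f$-vector of the cone over $\Gamma$.

Conversely, a cone is acyclic. By Peeva and Velasco \cite{PV}, every acyclic
simplicial complex is the Scarf complex of a monomial ideal and supports its
minimal free resolution. Such an ideal is lattice-linear \cite{Cl}.
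\end{proof}

\section{Face rings and algebraic shifting}\label{Rings}
\subsection{Noncommutative face rings}\label{NC}
Let $P$ be a meet semi-lattice, and take the elements of $P\setminus\{\hat0\}$ as
letters. Let $\mathcal F(P)$ be the graded vector space whose degree $k$ part has
the $k$-flags as a basis. We make it a right $T$-module by setting
$$(x_0,\dots,x_k)\,v=
\begin{cases}
(x_0,\dots,x_k,x_k\vee v)&\text{if $x_k\vee v$ exists and covers $x_k$,}\\
0&\text{otherwise.}
\end{cases}$$
This module is generated by the flag $(\hat0)$, and its nonzero monomials are the
flags. It is squarefree: once the letter $v$ has acted, the flag ends above $v$.

\begin{lem}\label{exchange}
Let $M\neq0$ be a quotient of $\mathcal F(P)$ by a graded submodule. Suppose that
in $M$ every flag $(x_0,\dots,x_k)$ with $k\geq2$ is a linear combination of the
other $k$-flags that agree with it outside position $k-1$. Then $M$ is weakly
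commutative and squarefree.
\end{lem}
\begin{proof}
Let $m$ be a flag that ends at $x$, and let $v,w$ be letters with $mvw\neq0$. Then
$mvw=(m,y,z)$, where $y=x\vee v$. By assumption, $mvw$ is a linear combination of
flags $(m,y',z)$ with $y'\neq y$. We have $v\nleq y'$, since otherwise
$y\leq y'$. As $v\leq z$ and $y'\prec z$, it follows that $y'\vee v=z$. So
$(m,y',z)=my'v\in mVv$. Squarefreeness is inherited from $\mathcal F(P)$.
\end{proof}

\noindent\textbf{Example D}: Let $P$ be ranked, with the diamond property. Identify
flags that have the same last element. The quotient $M(P)$ has a basis
$\{e_x:x\in P\}$ with $\deg e_x=\rank x$. The product $e_xv$ is $e_{x\vee v}$ if
$x\vee v$ covers $x$, and is zero otherwise. The diamond property is precisely the
hypothesis of Lemma \ref{exchange} for $M(P)$. Thus Theorem \ref{Module} contains
Theorem \ref{Wegner}.

If $Q$ is a nonempty order ideal of $P$, then $M(Q)$ is a quotient of $M(P)$. If
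$P$ is geometric and $K$ has characteristic two, then the atoms act on $M(P)$ as
they do on the exterior face ring of \cite{N}.

\medskip
\noindent\textbf{Example H}: Let $P$ be arbitrary. Divide $\mathcal F(P)$ by the
span of the sums
$$\sum_{y:\ x_{i-1}\prec y\prec x_{i+1}}(x_0,\dots,x_{i-1},y,x_{i+1},\dots,x_k),
\qquad 0<i<k.$$
This span is a submodule, since the action of a letter depends only on $x_k$. The
quotient satisfies the hypothesis of Lemma \ref{exchange}, and its degree $k$ part
is dual to $C_k(P)$. So Theorem \ref{Module} gives the following statement, which
needs neither the diamond property nor Cohen--Macaulayness.

\begin{cor}\label{all}
For every meet semi-lattice $P$, the numbers $\dim C_k(P)$ form an $f$-vector. In
particular, if $P$ is ranked, then $a_0=1$ and
$$a_k=\sum_{\rank x=k}\dim\widetilde H_{k-2}((\hat0,x);K),\qquad k\geq1,$$
satisfy (\ref{KK}).
\end{cor}

\subsection{Obstructions to commutative rings and to shifting}\label{Obstr}
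Let $P$ be a ranked meet semi-lattice. By a \emph{face ring} of $P$ we mean a
graded quotient $A$ of a polynomial or exterior algebra on generators of degree
one, together with a homogeneous basis $\{e_x:x\in P\}$, such that
$\deg e_x=\rank x$ and, for each $y\in P$, the elements $e_x$ with $x\geq y$ span
an ideal. The last condition says that order ideals of $P$ give quotient rings. It
holds for the exterior rings of \cite{N}, and for the monomial algebra of a
multicomplex.

A simplicial complex on the positive integers is \emph{shifted} if replacing a
vertex of a face by a smaller vertex outside that face always gives a face. For
exterior algebraic shifting we refer to Kalai \cite{Ksh}. It preserves
$f$-vectors and inclusions.

\begin{thm}\label{NoGo}
(a) The face poset of the $2$-skeleton of the $10$-dimensional cube has the diamond
property, but has no face ring.

(b) There is no operation $\Delta$ that takes ranked meet semi-lattices with the
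diamond property to shifted complexes and has all three of the following
properties: it preserves the number of elements of each rank; it satisfies
$\Delta(Q)\subseteq\Delta(P)$ for every order ideal $Q$ of $P$; and it agrees with
exterior shifting on graphs.
\end{thm}
\begin{proof}
(a) Suppose that $A$ is a face ring. For vertices $u\neq v$, the product $e_ue_v$
lies in the span of the edges that contain both $u$ and $v$. So it vanishes unless
$uv$ is an edge. The graph of the cube has no triangles. Hence $A_3$ is spanned by
the elements $e_v^3$, and by the elements $e_u^2e_v$ with $uv$ an edge. This gives
$$\dim A_3\leq 2^{10}+2\cdot10\cdot2^9=11264.$$
But the number of squares is $\binom{10}{2}2^8=11520$.

(b) Let $P$ be the face poset of the boundary of the $3$-dimensional cube, and let
$G$ be its graph. We first show that every edge of the exterior shifting
$\Delta(G)$ meets $\{1,2\}$.

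Let $A$ be the exterior face ring of $G$, and let $b_1,b_2$ be the first two
elements of a generic basis of $A_1$. The pairs that meet $\{1,2\}$ come first in
the lexicographic order. So the number of edges of $\Delta(G)$ that avoid $\{1,2\}$
is $\dim(A/(b_1,b_2))_2$. Let $p_u$ be the vector formed by the coefficients of the
vertex $u$ in $b_1$ and $b_2$. The dual of $(A/(b_1,b_2))_2$ consists of the
functions $\omega(v,u)=-\omega(u,v)$, supported on the edges of $G$, such that
\begin{equation}\label{stress}
\sum_u\omega(v,u)\,p_u=0\quad\text{for every vertex }v.
\end{equation}

Suppose that $\omega\neq0$. Each vertex has degree three, and the vectors $p_u$ are
pairwise independent. So the three values of $\omega$ at a vertex are all zero or
all nonzero. As $G$ is connected, $\omega$ is nonzero on every edge. Let
$v_1v_2v_3v_4$ be a square of the cube, with indices taken modulo $4$, and let
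$u_i$ be the third neighbor of $v_i$. Taking the determinant of (\ref{stress}) at
$v_i$ with $p_{u_i}$, and multiplying over $i$, we find
$$1=\prod_{i=1}^4\frac{\omega(v_i,v_{i+1})}{\omega(v_i,v_{i-1})}
=\prod_{i=1}^4\frac{\det(p_{v_{i-1}},p_{u_i})}{\det(p_{v_{i+1}},p_{u_i})}.$$
The vector $p_{u_1}$ occurs in only one factor on the right, and that factor is a
nonconstant function of it. This contradicts genericity.

So $\Delta(G)$ is a shifted graph with $8$ vertices and $12$ edges, all of which
meet $\{1,2\}$. Its edges must be $\{1,j\}$ for $2\leq j\leq8$, and $\{2,j\}$ for
$3\leq j\leq7$. It therefore contains exactly five triangles. An operation with the
three properties would give a complex $\Delta(P)$ with graph $\Delta(G)$ and with
six $2$-dimensional faces. This is impossible.
\end{proof}

We end with two questions that our proofs leave open.
\begin{prob}
(a) Which $f$-vectors occur as linear strands of homogeneous ideals?

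(b) Let $L$ be a lattice whose intervals are sequentially Cohen--Macaulay. Do
$a_0=1$ and the numbers
$a_k=\sum_{x>\hat0}\dim\widetilde H_{k-2}((\hat0,x);K)$, $k\geq1$, satisfy
(\ref{KK})?
\end{prob}

\end{document}
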